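\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sxc}{sxc}

\title{Simple Extensions of Matching Polytopes\\ and Other 0/1-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kaibel and Walter proved that a simple polytope which projects onto the
perfect matching polytope of a complete graph has at least as many facets as
the graph has perfect matchings. We give a proof of less than a page. It rests
on the uniqueness of dual solutions of non-degenerate linear programs and needs
no information on the edges or facets of the matching polytope. The same idea
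determines the simple extension complexity of every 0/1-polytope. This recovers
the results of Kaibel and Walter on hypersimplices, flow polytopes and random
0/1-polytopes, and it raises their lower bound of $2^{n-o(n)}$ for the spanning
tree polytope of $K_n$ to the exact value $n^{n-2}$.
\end{abstract}

\section{Introduction}

Many polytopes of combinatorial optimization are easier to describe after
passing to a higher dimension. An \emph{extension} of a polytope $P$ is a
polytope $Q$ together with a linear map $\pi$ such that $\pi(Q)=P$, and its
\emph{size} is the number of facets of $Q$. Yannakakis~\cite{Yannakakis}
started the systematic study of the smallest possible size. It is $O(n^3)$ for
the spanning tree polytope of $K_n$ by a construction of Martin~\cite{Martin},
whereas Rothvo\ss~\cite{Rothvoss} showed that it is exponential for the perfect
matching polytope.

Kaibel and Walter~\cite{KW} asked what happens if $Q$ has to be \emph{simple},
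that is, if each of its vertices must lie in exactly $\dim Q$ facets. The least
size of such an extension is the \emph{simple extension complexity} $\sxc(P)$.
A polytope with $N$ vertices is the image of a simplex with $N$ facets, so
$\sxc(P)\le N$. (Accordingly, a point is counted as having one facet.) The main
theorem of~\cite{KW} says that nothing better is possible for the perfect
matching polytope of $K_{2n}$.

Their proof, to our knowledge the only one so far, has two parts. The first
passes from the face lattice of a simple extension to a covering of the graph
of $P$ by vertex sets that are closed under taking common neighbors. The second
shows that these sets are singletons. For this, they start from Chv\'atal's
adjacency criterion~\cite{Chvatal75} and strengthen a theorem of Padberg and
Rao~\cite{PR} by an exchange argument that maintains five invariants and takes
several pages.

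The proof in this paper needs neither part. We write $\pi$ as a combination of
the slack functions of $Q$, so that each facet of $Q$ receives a nonnegative
weighting of the edges of $K_{2n}$. Simplicity forces each of these weightings
to have the same weighted degree at all nodes. It follows at once that a
positive multiple of every perfect matching occurs among them. In this way we
show that the simple extension complexity is the number of vertices for
\begin{itemize}
\item perfect matching polytopes of complete graphs
  (Theorem~\ref{ThmMatching}),
\item more generally, all 0/1-polytopes that are not Cartesian products
  (Theorem~\ref{ThmZeroOne}).
\end{itemize}
For an arbitrary 0/1-polytope the vertex numbers of the factors add up
(Corollary~\ref{CorAll}). The second item covers all the other families for
which lower bounds are proved in~\cite{KW}, and for spanning trees it gives a
stronger result.

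The ingredients are classical. Expressing valid inequalities through the slack
functions of an extension is the idea behind Yannakakis' factorization
theorem~\cite{Yannakakis}, and Lemma~\ref{LemUnique} is a textbook fact of
linear programming (see, e.g., \cite{Chvatal83}). The form of
Theorem~\ref{ThmZeroOne} was suggested by a recent theorem of Higashitani,
Padrol and Sanyal~\cite{HPS}, according to which a 0/1-polytope is either a
Cartesian product or Minkowski indecomposable. They also determine when
matroid, matching and flow polytopes are products. Our proofs do not use any
result of~\cite{KW} or~\cite{HPS}.

We begin with the lemma on slack functions (Section~\ref{SecTechnique}) and
deduce the main theorem from it (Section~\ref{SecMatching}). These two sections
contain the whole proof. We then treat general 0/1-polytopes
(Section~\ref{SecZeroOne}) and the remaining examples
(Section~\ref{SecExamples}), and we close with a question
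(Section~\ref{SecQuestion}).

\section{Bounding Technique}
\label{SecTechnique}

Let $Q$ be a polytope of dimension $d\ge1$. All affine functions are considered
on the affine hull of $Q$, so two of them are equal if they agree on $Q$. For
each facet $f$ we fix a \emph{slack function} $s_f$, i.e., an affine function
that vanishes on $f$ and is positive on $Q\setminus f$. A \emph{representation}
of an affine function $\ell$ is an identity
\[
  \ell=\sum_f c_f\,s_f \qquad\text{with } c_f\ge 0 \text{ for all facets } f .
\]

\begin{lemma}
  \label{LemUnique}
  If $Q$ is simple, then every affine function $\ell$ whose minimum over $Q$ is
  zero has exactly one representation.
\end{lemma}

\begin{proof}
  Let $y$ be a vertex of $Q$ with $\ell(y)=0$. Exactly $d$ facets contain $y$,
  and $y$ is the only common zero of their slack functions. Hence these $d$
  functions form a coordinate system with origin $y$, in which $Q$ coincides
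  with the nonnegative orthant near $y$. As $\ell$ vanishes at the origin, it
  is a linear combination of these coordinates in exactly one way, and the
  coefficients are nonnegative because $\ell\ge0$ on $Q$. No representation can
  involve any other facet $f$, since $s_f(y)>0$ and $\ell(y)=0$.
\end{proof}

If $P=\pi(Q)$, we regard affine functions on $P$, in particular the coordinates
$x_i$, as functions on $Q$ by composing them with $\pi$.

\section{Perfect Matching Polytope}
\label{SecMatching}

Let $E$ be the edge set of $K_{2n}$, and let $\delta(a)$ be the set of edges at
a node $a$. For $p\in\R^E$ and $F\subseteq E$ we write $p(F)=\sum_{e\in F}p_e$.
The \emph{perfect matching polytope} is the convex hull of the characteristic
vectors $\chi(M)\in\{0,1\}^E$ of the perfect matchings $M$. It satisfies
$x(\delta(a))=1$ for every node $a$.

\begin{theorem}[Kaibel \& Walter \cite{KW}]
  \label{ThmMatching}
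  The perfect matching polytope of $K_{2n}$ has simple extension complexity
  $\frac{(2n)!}{n!\,2^n}$, the number of perfect matchings.
\end{theorem}

\begin{proof}
  Only the lower bound for $n\ge2$ needs a proof. Let $Q$ be a simple extension
  with projection $\pi$. Every coordinate $x_e$ has minimum zero, so by
  Lemma~\ref{LemUnique} there are vectors $p^f\in\R^E_+$, one for each facet $f$
  of $Q$, with
  \begin{equation}
    \label{EqExpansion}
    x_e=\sum_f p^f_e\,s_f \qquad\text{for all } e\in E .
  \end{equation}
  Let $a,b$ be distinct nodes. Some perfect matching contains the edge $ab$, so
  the function
  \[
    1-x_{ab} \;=\; x(\delta(a)\setminus\{ab\}) \;=\; x(\delta(b)\setminus\{ab\})
  \]
  has minimum zero. Substituting \eqref{EqExpansion} into the two sums gives two
  representations of it. By Lemma~\ref{LemUnique} they agree, i.e.,
  $p^f(\delta(a)\setminus\{ab\})=p^f(\delta(b)\setminus\{ab\})$ for every $f$.
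  Adding $p^f_{ab}$, we obtain
  \begin{equation}
    \label{EqRegular}
    p^f(\delta(a))=p^f(\delta(b))
    \qquad\text{for all facets $f$ and all nodes $a,b$.}
  \end{equation}

  Now let $M$ be a perfect matching, and choose $y\in Q$ with $\pi(y)=\chi(M)$.
  Evaluating \eqref{EqExpansion} at $y$ gives $\chi(M)=\sum_f s_f(y)\,p^f$. Take
  a facet $f$ whose summand is not zero. All summands are nonnegative, so $p^f$
  vanishes outside $M$. Thus $p^f(\delta(a))$ is the entry of $p^f$ on the edge
  of $M$ that covers $a$, and \eqref{EqRegular} shows that $p^f$ is a positive
  multiple of $\chi(M)$. Distinct perfect matchings therefore yield distinct
  facets.
\end{proof}

\section{General 0/1-Polytopes}
\label{SecZeroOne}

In this section $P\subseteq\R^n$ is a 0/1-polytope with at least two vertices.
Deleting a coordinate that is constant on $P$ does not change $\sxc(P)$, so we
assume that there is none. We say that $P$ \emph{splits} if there is a partition
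of $[n]$ into non-empty sets $I,J$ with $P=P_I\times P_J$, where $P_I$ and $P_J$
are the projections of $P$ to the respective coordinates.

\begin{theorem}
  \label{ThmZeroOne}
  If $P$ does not split, then $\sxc(P)$ is the number of vertices of~$P$.
\end{theorem}

The proof follows the previous one, with the edges of $P$ taking over the role
of the degree equations. Call two coordinates \emph{linked} if there are two
adjacent vertices of $P$ that differ in both of them.

\begin{lemma}
  \label{LemLinked}
  If $P$ does not split, then the linked pairs form a connected graph on $[n]$.
\end{lemma}

\begin{proof}
  Suppose that $[n]$ is partitioned into non-empty sets $I,J$ with no linked
  pair between them. For a vertex $v$, let $C_v$ be the cone generated by the
  vectors $u-v$, where $u$ is adjacent to $v$. As for every polytope, we have
  $P=\bigcap_v(v+C_v)$ (see~\cite{Ziegler}). Each generator of $C_v$ is supported
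  in $I$ or in $J$. Hence each set $v+C_v$ is the product of a subset of $\R^I$
  and a subset of $\R^J$. The same then holds for the intersection, so $P$
  splits.
\end{proof}

\begin{lemma}
  \label{LemWeights}
  Let $P=\pi(Q)$, where $Q$ is simple and $P$ does not split. Then one can
  assign to each facet $f$ of $Q$ a number $\alpha_f\ge0$ and a vector
  $p^f\in\R^n$ such that
  \begin{enumerate}[(a)]
  \item $\sum_f\alpha_f s_f=1$, and
  \item $p^f=\alpha_f v$ whenever $v$ is a vertex of $P$ and $s_f(y)>0$ for
    some $y\in Q$ with $\pi(y)=v$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For an affine function $\ell$ with minimum zero, let $c(\ell)=(c_f(\ell))_f$
  be the coefficient vector of its representation. If two such functions
  $\ell,\ell'$ have a common zero in $Q$, then $\ell+\ell'$ also has minimum
  zero, and Lemma~\ref{LemUnique} gives
  \begin{equation}
    \label{EqAdditive}
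    c(\ell+\ell')=c(\ell)+c(\ell') .
  \end{equation}

  We claim that the vector $c(x_i)+c(1-x_i)$ does not depend on $i$. By
  Lemma~\ref{LemLinked} it suffices to compare two coordinates $i,j$ in which
  adjacent vertices $u,v$ differ. For $k\in\{i,j\}$, let $\ell_k$ be that one of
  the functions $x_k$ and $1-x_k$ which is $0$ at $u$ and $1$ at $v$. Since
  $[u,v]$ is a face of $P$, there is an affine function $g$ that vanishes at $u$
  and $v$ and is at least $1$ at all other vertices. Then
  $h:=g+\ell_i-\ell_j$ also vanishes at $u$ and $v$ and is nonnegative on $P$.
  We have
  \[
    g+\ell_i=h+\ell_j
    \qquad\text{and}\qquad
    g+(1-\ell_j)=h+(1-\ell_i) .
  \]
  The four summands of the first identity vanish at $u$, and those of the second
  vanish at $v$. Therefore \eqref{EqAdditive} yields
  \[
    c(\ell_i)-c(\ell_j)\;=\;c(h)-c(g)\;=\;c(1-\ell_j)-c(1-\ell_i) ,
  \]
  which proves the claim.

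  Let $\alpha$ be the common value of the vectors $c(x_i)+c(1-x_i)$, and set
  $p^f_i:=c_f(x_i)$. Adding the representations of $x_1$ and $1-x_1$ gives~(a).
  For~(b), evaluate the representations at $y$. If $v_i=0$, then $c_f(x_i)=0$,
  i.e., $p^f_i=0$. If $v_i=1$, then $c_f(1-x_i)=0$, i.e., $p^f_i=\alpha_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmZeroOne}]
  Let $Q$ be a simple extension. For each vertex $v$ of $P$ consider the face
  $Q_v:=Q\cap\pi^{-1}(v)$ and the set
  \[
    S_v:=\{\,f : \alpha_f>0 \text{ and $s_f$ is not identically zero on } Q_v\,\}.
  \]
  These sets are non-empty by Lemma~\ref{LemWeights}~(a). They are pairwise
  disjoint by~(b), since $f\in S_v$ implies $v=p^f/\alpha_f$. Hence $Q$ has at
  least one facet per vertex of~$P$.
\end{proof}

The sets $S_v$ also allow us to handle products.

\begin{theorem}
  \label{ThmProduct}
  Suppose that $P$ has $N$ vertices and does not split. Then
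  $\sxc(P\times R)=N+\sxc(R)$ for every polytope $R$ of positive dimension.
\end{theorem}

\begin{proof}
  The upper bound holds because products of simple polytopes are simple.
  Conversely, let $Q$ be a simple extension of $P\times R$ with $m$ facets.
  Regard it as an extension of $P$, and define $Q_v$ and $S_v$ as above. Choose
  $v$ with $|S_v|$ minimum. The face $Q_v$ is a simple extension of $R$, and each
  of its facets is defined by a slack function $s_f$ that is not constant on
  $Q_v$. It thus suffices to find $N$ facets $f$ for which $s_f$ is constant on
  $Q_v$, since then $\sxc(R)\le m-N$.

  If $f\in S_u$ for some $u\ne v$, then $\alpha_f>0$ and $f\notin S_v$, so $s_f$
  vanishes on $Q_v$. In the case $|S_v|\ge2$ this provides at least
  $2(N-1)\ge N$ facets. In the case $S_v=\{f'\}$ it provides at least $N-1$
  facets, and $f'$ is one more, as $\alpha_{f'}s_{f'}=1$ on $Q_v$ by
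  Lemma~\ref{LemWeights}~(a).
\end{proof}

By splitting as long as possible and applying induction, we obtain the value for
all 0/1-polytopes.

\begin{corollary}
  \label{CorAll}
  Write $P=P_1\times\dots\times P_k$ with 0/1-polytopes $P_i$ of positive
  dimension that do not split, and let $N_i$ be the number of vertices of $P_i$.
  Then $\sxc(P)=N_1+\dots+N_k$.
\end{corollary}

In contrast, the ordinary extension complexity is not additive under products of
general polytopes. See Liu~\cite{Liu}, who credits the first counterexample to
Shitov.

\section{Further Polytopes}
\label{SecExamples}

To apply Theorem~\ref{ThmZeroOne} we have to rule out a splitting. If
$P=P_I\times P_J$ has no constant coordinate, then $x_I$ and $x_J$ can be chosen
independently. This has two consequences:
\begin{enumerate}[(i)]
\item If $\sum_i a_ix_i$ is constant on $P$, then so is $\sum_{i\in I}a_ix_i$.
\item For all $i\in I$ and $j\in J$, some vertex satisfies $x_i=x_j=1$.
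\end{enumerate}
Corollaries~\ref{CorHyper} and~\ref{CorFlow} below are theorems of Kaibel and
Walter~\cite{KW}, and so is Corollary~\ref{CorRandom} with an unspecified
constant in place of $1/3$.

\subsection{Hypersimplex}

\begin{corollary}
  \label{CorHyper}
  For $1\le k\le n-1$, the convex hull of the 0/1-vectors in $\R^n$ with exactly
  $k$ ones has simple extension complexity $\binom nk$.
\end{corollary}

\begin{proof}
  Suppose that it splits, and pick $i\in I$ and $j\in J$. Take a vertex with
  $x_i=1$ and $x_j=0$, and exchange these two entries. This gives a vertex with
  a different value of $x(I)$, contradicting~(i).
\end{proof}

\subsection{Spanning Tree Polytope}

\begin{corollary}
  \label{CorTree}
  For $n\ge3$, the spanning tree polytope of $K_n$ has simple extension
  complexity $n^{n-2}$.
\end{corollary}

\begin{proof}
  By Cayley's formula there are $n^{n-2}$ vertices. Suppose that the polytope
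  splits. As $K_n$ is connected, there are edges $ab\in I$ and $ac\in J$ with a
  common node. Take a spanning tree containing $ab$ and $bc$, and replace $ab$ by
  $ac$. The result is a spanning tree with a different value of $x(I)$, which
  contradicts~(i) because all spanning trees have $n-1$ edges.
\end{proof}

\subsection{Flow Polytopes for Acyclic Networks}

The flow polytope of an acyclic digraph $D$ with source $s$ and sink $t$ is the
convex hull of the characteristic vectors of the arc sets of its $s$-$t$-paths.

\begin{corollary}
  \label{CorFlow}
  If each node of $D$ other than $s$ and $t$ is avoided by some $s$-$t$-path,
  then the simple extension complexity of the flow polytope is the number of
  $s$-$t$-paths.
\end{corollary}

\begin{proof}
  We may assume that there are at least two $s$-$t$-paths and that every node and
  every arc lies on one. An arc lying on all of them would have to be $(s,t)$ by
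  the hypothesis, and it would then be the only path. So no coordinate is
  constant.

  Suppose that the polytope splits. By~(ii), the arcs entering a given node all
  belong to the same part, and so do the arcs leaving it. If these two parts were
  different for a node $w\ne s,t$, then flow conservation and~(i) would make the
  flow through $w$ constant. But some path uses $w$ and some path avoids it.
  Since no arc enters $s$ or leaves $t$, we conclude that at every node all
  incident arcs belong to the same part. As $D$ is weakly connected, $I$ or $J$
  is empty, a contradiction.
\end{proof}

\subsection{Random 0/1-Polytopes}

\begin{corollary}
  \label{CorRandom}
  Let $P$ be the convex hull of $N\le2^{d/3}$ points drawn uniformly at random
  from $\{0,1\}^d$, with or without repetition. Then $\sxc(P)$ is the number of
  vertices of $P$ with probability tending to $1$ as $d\to\infty$.
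\end{corollary}

\begin{proof}
  If $P$ splits after the deletion of its constant coordinates, then it has four
  distinct vertices with $u+v=w+z$. This equation has $6^d$ solutions in
  0/1-vectors, and four given distinct points are all drawn with probability at
  most $(N/2^d)^4$. Hence $P$ splits with probability at most
  $(\frac38\cdot2^{4/3})^d$, which tends to zero.
\end{proof}

\section{A Related Question}
\label{SecQuestion}

Simplicity entered our lower bounds only through Lemma~\ref{LemUnique}, and the
smallest amount of degeneracy can destroy them. For $2\le k\le n-2$, the
hypersimplex of Corollary~\ref{CorHyper} is an extension of itself with $2n$
facets. It has dimension $n-1$, and each of its vertices lies in only $n$ facets.
For spanning trees, Martin's extension of size $O(n^3)$ and
Corollary~\ref{CorTree} leave a similarly large gap. We do not know how much
degeneracy is needed to close it.

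\begin{question}
  Is there a constant $r$ such that, for all $n$, the spanning tree polytope of
  $K_n$ has an extension $Q$ of size polynomial in $n$ in which every vertex lies
  in at most $\dim Q+r$ facets?
\end{question}

\begin{thebibliography}{10}

\bibitem{Chvatal75}
V.~Chv\'atal.
On certain polytopes associated with graphs.
\emph{J. Combin. Theory Ser. B}, 18:138--154, 1975.

\bibitem{Chvatal83}
V.~Chv\'atal.
\emph{Linear Programming}.
W.~H.~Freeman, 1983.

\bibitem{HPS}
A.~Higashitani, A.~Padrol, and R.~Sanyal.
Indecomposability of 0/1-polytopes.
arXiv:2605.22594, 2026.

\bibitem{KW}
V.~Kaibel and M.~Walter.
Simple extensions of polytopes.
\emph{Math. Program.}, 154:381--406, 2015. arXiv:1311.3470.

\bibitem{Liu}
M.~Liu.
Unbounded savings in the extension complexity of Cartesian products.
arXiv:2611.33631, 2026.

\bibitem{Martin}
R.~K. Martin.
Using separation algorithms to generate mixed integer model reformulations.
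\emph{Oper. Res. Lett.}, 10:119--128, 1991.

\bibitem{PR}
M.~W. Padberg and M.~R. Rao.
The travelling salesman problem and a class of polyhedra of diameter two.
\emph{Math. Program.}, 7:32--45, 1974.

\bibitem{Rothvoss}
T.~Rothvo\ss.
The matching polytope has exponential extension complexity.
\emph{J. ACM}, 64(6), 2017.

\bibitem{Yannakakis}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
\emph{J. Comput. System Sci.}, 43:441--466, 1991.

\bibitem{Ziegler}
G.~M. Ziegler.
\emph{Lectures on Polytopes}.
Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
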